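# A halving proof that sets of subexponential growth are not interpolation sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le proved that a set of positive integers that is denser than every lacunary set is not an interpolation set for almost periodic sequences. We give a two-paragraph proof from the definitions. Fix one random trigonometric polynomial, and prescribe at each successive point of the set the sign that this polynomial is less likely to have. If these signs can be interpolated, then the set grows exponentially.

## 1. The theorem

A sequence $\psi:\mathbb N\to\mathbb C$ is *almost periodic* if it is a uniform limit of trigonometric polynomials $m\mapsto\sum_j c_je^{i\alpha_jm}$, where the sums are finite, $c_j\in\mathbb C$ and $\alpha_j\in\mathbb R$.

A set $E=\{r_1<r_2<\cdots\}\subset\mathbb N$ is an *interpolation set*, or *$I_0$ set*, if every bounded function on $E$ extends to an almost periodic sequence. A set $\{s_1<s_2<\cdots\}\subset\mathbb N$ is *lacunary* if $\inf s_{n+1}/s_n>1$. The set $E$ is *denser than lacunaries* if $r_n/s_n\to0$ for every lacunary set $\{s_n\}$.

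Strzelecki [St] proved that lacunary sets are $I_0$. The main theorem of [Le1] goes in the opposite direction.

**Theorem** (Le [Le1, Theorem 1.1]). *Sets that are denser than lacunaries are not $I_0$.*

We prove it in the following quantitative form.

**Theorem 1.** *For every $E=\{r_1<r_2<\cdots\}\subset\mathbb N$ there are signs $b_n\in\{-1,1\}$ with the following property. If some almost periodic $\psi$ satisfies $\psi(r_n)=b_n$ for all $n$, then there is an integer $d\ge1$ such that*
$$2^N\le(9d\,r_N)^{2d}\qquad\text{for all }N\ge 1.$$
*In particular, $E$ is not $I_0$ if $\liminf_{N\to\infty}(\log r_N)/N=0$.*

This contains Le's theorem. Indeed, for $q>1$ and $K>1/(q-1)$, the integers $\lceil Kq^n\rceil$ form a lacunary set. So a set that is denser than lacunaries has $r_n=o(q^n)$ for every $q>1$, and hence $(\log r_n)/n\to0$.

## 2. The proof

A *cosine sum with $d$ terms* is a sequence
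$$m\longmapsto\sum_{j=1}^d\cos(\alpha_jm+\beta_j).$$
We call $\alpha_j,\beta_j\in\mathbb R/2\pi\mathbb Z$ its $2d$ *angles*. Repetitions are allowed. Every complex number is a finite sum of numbers of modulus one, so the real part of any trigonometric polynomial is a cosine sum.

**Choosing the signs.** Let $Q$ be a random cosine sum: it has $d$ terms with probability $2^{-d}$ for $d=1,2,\dots$, and given $d$ its angles are independent and uniform. Let $A_0$ be the sure event, and define recursively
$$A_N=A_{N-1}\cap\{b_NQ(r_N)>0\},$$
where $b_N\in\{-1,1\}$ is chosen to minimize $\Pr(A_N)$. The two choices of $b_N$ give disjoint subsets of $A_{N-1}$. Therefore
$$\Pr(A_N)\le 2^{-N}.\tag{1}$$
The signs depend only on $E$, not on the outcome of $Q$.

**Interpolating them forces growth.** Suppose that $\psi$ is almost periodic and $\psi(r_n)=b_n$ for all $n$. Approximate $2\psi$ uniformly by a trigonometric polynomial, with error less than $1$, and take real parts. This gives a cosine sum $P$, with $d$ terms say, such that $b_nP(r_n)>1$ for all $n$. Fix $N$. With probability $2^{-d}(2\pi d\,r_N)^{-2d}$, the sum $Q$ also has $d$ terms, and each of its angles is within $1/(2d\,r_N)$ of the corresponding angle of $P$. When this happens, since cosine is $1$-Lipschitz,
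$$|Q(r_n)-P(r_n)|\le d\cdot\frac{r_n+1}{2d\,r_N}\le1\qquad(n\le N).$$
Then $b_nQ(r_n)>0$ for all $n\le N$, so $A_N$ occurs. By (1),
$$2^{-d}(2\pi d\,r_N)^{-2d}\le2^{-N}.$$
Since $8\pi^2<81$, this gives $2^N\le(9d\,r_N)^{2d}$. $\blacksquare$

## 3. Earlier proofs, and what is new

I know of three earlier routes to Le's theorem.

1. **Counting regions.** Le [Le1] uses the Hartman–Ryll-Nardzewski criterion to pass from interpolation to separation by torus rotations. For each dimension and separation constant, he cuts the torus into regions. He bounds the number of regions and the number of subsets of $\{r_1,\dots,r_N\}$ separated in each region. A diagonal construction then joins the resulting finite obstructions. In [Le2] he extends this method to nilsequences.

2. **Sidon sets.** Every $I_0$ set is a Sidon set, and a Sidon set has $O(\log x)$ elements up to $x$; see [Ru, GH]. This classical route already gives exponential growth. It uses the open mapping theorem to obtain a uniform interpolation constant. It then uses an inequality such as Rudin's $\Lambda(p)$ estimate or the Salem–Zygmund bound for random polynomials.

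3. **Random values and nets.** The shortest direct proof I know of in the literature is that of Briët and Green [BG, Proposition 3.1], which they describe as closely related to work of Frantzikinakis [Fr]. They choose the values on $E$ at random and cover the sequences of bounded complexity by nets of polynomial size. They then apply Hoeffding's inequality, a union bound and the Borel–Cantelli lemma. Their conclusion is stronger: the random values are asymptotically orthogonal along $E$ to every nilsequence. In the almost periodic case the nets are easy to construct, but the argument still rests on a concentration inequality.

**What is new here is the proof, not the growth bound.** Each route above has two stages. One is an estimate that holds simultaneously over a whole family of frequencies. The other connects that finite estimate to the infinite problem, by a diagonal construction, the open mapping theorem or Borel–Cantelli.

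Section 2 needs neither stage. Inequality (1) replaces the simultaneous estimate, and it uses only that one of two disjoint subsets has at most half of the total mass. The weights $2^{-d}$ let one sequence of signs deal with every number of terms at once. The only analytic estimate concerns a neighbourhood of the single polynomial $P$. No regions or sign patterns are counted, no net or concentration inequality appears, and no outside theorem is quoted.

Two ingredients have a history. The observation that a frequency matters only to precision about $1/r_N$ also underlies [Le1] and [BG]. The choice of signs is the adversary's side of the *halving algorithm* of online learning, due to Barzdin and Freivalds [BF]; see Littlestone and Warmuth [LW] for weighted versions. I have not seen this device applied to interpolation sets.

## 4. The same proof for nilsequences

This section is not needed for Theorem 1. It shows that the argument also gives the extension to nilsequences, which was asked about in [Le1] and obtained in [BG, Le2].

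A *nilsequence* is a sequence $m\mapsto F(g^mh\Gamma)$. Here $G$ is a nilpotent Lie group, $\Gamma$ is a discrete cocompact subgroup, $g,h\in G$, and $F$ is continuous on $G/\Gamma$. We use three standard structural facts.

- **(a)** Every nilsequence has such a representation with $G$ connected and simply connected [Lei, §1.11], [HK, §10.5].
- **(b)** Up to isomorphism, there are only countably many pairs $(G,\Gamma)$ with $G$ as in (a) [HK, §10.5].
- **(c)** The exponential map identifies such a $G$ with $\mathbb R^D$, where $D=\dim G$. In these coordinates the group law is polynomial, and $g^m=mg$ for $m\in\mathbb Z$ [CG, §1.2].

**Theorem 2.** *If $\liminf_{N\to\infty}(\log r_N)/N=0$, then there are signs $b_n$ such that no uniform limit $\psi$ of nilsequences, of any steps, satisfies $\psi(r_n)=b_n$ for all $n$.*

*Proof.* For each pair in (b), fix a countable dense subset of $C(G/\Gamma,\mathbb R)$. List the resulting triples as $(G_j,\Gamma_j,F_j)$, $j\ge1$. Choose $j$ with probability $2^{-j}$, and then choose independent standard Gaussian vectors $g,h\in G_j=\mathbb R^{D_j}$. Put $Q(m)=F_j(g^mh\Gamma_j)$. Define $b_N$ and $A_N$ as in Section 2, so that (1) holds.

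Suppose $\psi$ interpolates these signs. Approximating $2\operatorname{Re}\psi$ and using (a), we find $j,g_0,h_0$ such that $P(m)=F_j(g_0^mh_0\Gamma_j)$ satisfies $b_nP(r_n)>1$ for all $n$. Since $G_j/\Gamma_j$ is compact, there is $\eta>0$ such that
$$|F_j(wx)-F_j(x)|\le1\qquad\text{for all }x\in G_j/\Gamma_j\text{ and }|w|\le\eta.$$

By (c), the element $w=g^mh(g_0^mh_0)^{-1}$ is a polynomial function of $(m,\,g-g_0,\,h-h_0)$, and it vanishes when $g=g_0$ and $h=h_0$. Let $k$ bound its degree in $m$. There is then a constant $c\in(0,1]$, independent of $N$, such that $|w|\le\eta$ for all $1\le m\le r_N$ whenever
$$|g-g_0|\le c\,r_N^{-k}\quad\text{and}\quad|h-h_0|\le c\,r_N^{-k}.\tag{2}$$

If this $j$ is chosen and (2) holds, then $|Q(r_n)-P(r_n)|\le1$ for all $n\le N$, so $A_N$ occurs. The Gaussian density has a positive lower bound on the unit balls about $g_0$ and $h_0$. Hence
$$c'\,r_N^{-2kD_j}\le\Pr(A_N)\le2^{-N}$$
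for all $N$, with $c'>0$ independent of $N$. This contradicts the hypothesis. $\blacksquare$
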